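\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The Milnor fibration of the singularity $f(x)+zg(x)=0$ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
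\maketitle

\begin{abstract}
Let $f$ and $g$ be arbitrary holomorphic germs in $n\ge2$ variables. We build
the Milnor fiber of $f+zg$ from two explicit pieces and write down its monodromy
as a diffeomorphism. This extends a theorem of Sigur\dh sson on plane curves
without common components. In every dimension, we prove that the integral
cohomology of the fiber, its monodromy action and the Seifert form (up to sign)
are determined by the topological type of the pair of divisors of $f$ and $g$.
So is the diffeomorphism type of the fiber if the singular locus of $f+zg$ is at
most a curve, and so is the whole smooth fibration if $n=2$.
\end{abstract}

\section{Introduction}

Let $f,g:(\C^n,0)\to(\C,0)$ be nonzero holomorphic germs, $n\geq 2$, and
consider the germ $\Phi(x,z)=f(x)+zg(x)$ on $\C^{n+1}$. The germs $f$ and $g$
may be nonreduced, have nonisolated singularities and share factors. We
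determine the Milnor fibration of $\Phi$ as a smooth fiber bundle, and we study
how much of it depends only on the topology of the divisors of $f$ and $g$.

For $n=2$ and coprime $f,g$, Sigur\dh sson \cite{S1} obtained the diffeomorphism
type of the fiber $F_\Phi$ from a common resolution. He described the monodromy
on pieces of the fiber, in part only up to homotopy. A plumbing graph for
$\partial F_\Phi$ followed in \cite{S2}. From \cite{S1} we take the idea of
solving for $z$ and dividing the resolution according to which of $f,g$ vanishes
to higher order. Topological invariance in \cite{S1} comes from the invariance
of the resolution graph of a plane curve. For $n\geq3$ a different argument is
needed.

Section \ref{s:general} collects facts about Milnor fibrations and proves a
criterion for two Milnor fibers to be diffeomorphic.

In section \ref{s:description} we construct a manifold $F_{f,g}$ and a
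diffeomorphism $m_{f,g}$. Theorem \ref{th:main} identifies them with the fiber
and monodromy of $\Phi$. Theorem \ref{th:inv} contains the invariance
statements. As corollaries we obtain the zeta function in all dimensions and, in
the setting of \cite{S1}, the integral homology with its monodromy.

The two theorems are proved in sections \ref{s:main} and \ref{s:inv}.

\section{Hypersurface singularities}\label{s:general}

\subsection{General results}\label{ss:general}

Let $\Phi:(\C^n\times\C,0)\to(\C,0)$ be any nonzero germ, with zero set
$V_\Phi$. We write $B=B_\delta\subset\C^n$ for a closed ball, $S$ for its
boundary and $D_r\subset\C$ for a closed disk. Manifolds with corners, and
bundles of them, are compared after rounding the corners. Coefficients are
integral unless indicated.

The Milnor fiber $F_\Phi$ is a compact $2n$-manifold built from handles of index
at most $n$. It is diffeomorphic to a \emph{page}, that is, a truncated fiber of
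$\Phi/|\Phi|$ on a small sphere \cite{Mi}. If the singular locus has dimension
$s$, then $F_\Phi$ is $(n-s-1)$-connected \cite{KM}.

Balls may be replaced by polydisks $B_\delta\times D_\rho$, for small
$\delta,\rho$ of any relative size. We recall the standard reason
(cf.\ \cite{Du2}). Fix a subanalytic Whitney stratification. Along an analytic
arc leaving the origin, each of $|x|,|z|$ is zero or increasing. By curve
selection, no form $a\,d|x|^2+b\,d|z|^2$ with $a,b\ge0$ and $a|x|+b|z|>0$
vanishes on the tangent space of a stratum near the origin. Hence some
stratified vector field points out of both the small balls and the polydisk. So
the polydisk is a cone over the usual stratified link, and it computes stalks of
constructible complexes. With a Thom stratification one obtains such a field
tangent to the nearby fibers of $\Phi$, so the polydisk also computes the smooth
Milnor fibration.

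Let $\Lambda=\Z[s^{\pm1}]$. On a space over the circle, $\Lambda$ also denotes
the pullback of the rank one local system with monodromy $s$. If $T$ is a bundle
over the circle whose fiber $F$ has finite homotopy type, the Gysin map is an
isomorphism
\begin{equation}\label{eq:wang}
 H^k(F)\cong H^{k+1}(T;\Lambda),
\end{equation}
under which the monodromy corresponds to $s$.

\subsection{The zeta function of the monodromy}

For a self-map $m$ of $F$ put
$\zeta(t)=\prod_k\det(I-tm_*|H_k(F;\C))^{(-1)^{k+1}}$. This is multiplicative
for invariant Mayer--Vietoris decompositions. Let $f$ be a function on an
analytic germ $(Y,y)$ which is smooth outside $V_f$. Let $\pi$ be an embedded
resolution which is an isomorphism outside $V_f$, and let $\sum m_iE_i$ be the
divisor of $f\circ\pi$. A'Campo's formula \cite{AC} for the monodromy of $f$ is
\begin{equation}\label{eq:acampo}
 \zeta_f(t)=\prod_i(1-t^{m_i})^{-\chi(E_i^\circ\cap\pi^{-1}(y))},
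 \qquad E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j .
\end{equation}

\subsection{Handles and the Seifert class}

Let $M\subset S^{2n+1}$ be a compact connected cooriented hypersurface with
boundary, built from handles of index at most $n$. Regard it as a subset of
$\R^{2n+1}$, and let $p\mapsto p^+$ be a small positive push-off. Pulling back
the generator of $H^{2n}(S^{2n})$ by
$(p_1,p_2)\mapsto(p_2^+-p_1)/|p_2^+-p_1|$ gives the \emph{Seifert class}
\[
 L_M\in H^{2n}(M\times M)=H^n(M)\otimes H^n(M).
\]
On pairs of cycles it is the Seifert form, so it determines the intersection
form. It also retains torsion information. For a page of $\Phi$ we write
$L_\Phi$. In this case the push-off may be moved to the opposite page.

The next proposition is in the spirit of the Levine--Durfee classification by
Seifert forms \cite{Du1}. Its proof is the classical method of van Kampen and
Shapiro \cite{Sh}.

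\begin{prop}\label{pr:thick}
Let $n\geq3$, and let $M,M'$ be as above and simply connected. If a homotopy
equivalence $e:M\to M'$ satisfies $(e\times e)^*L_{M'}=\pm L_M$, then $M$ and
$M'$ are diffeomorphic.
\end{prop}

\begin{proof}
After a reflection of the sphere we may assume that the sign is $+$. The Gauss
maps of $M$ and $M'$ are null-homotopic. So $e$ is covered by an isomorphism of
tangent bundles which respects their stable trivializations up to homotopy. By
Smale--Hirsch theory \cite{EM}, $e$ is homotopic to an immersion
$\iota:M\to\operatorname{int}M'$ which is regularly homotopic in $\R^{2n+1}$ to
the inclusion of $M$.

Let $K$ be a piecewise smooth simplicial spine of $M$ of dimension at most $n$,
with cochain complex $(C^*,\partial^*)$. The manifold $M$ shrinks by an isotopy
into any neighborhood of $K$. In general position, $\iota|_K$ has finitely many
double points, all transverse and interior to $n$-simplices. Order the two
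simplices $(a,b)$ at each double point, and let
$d=\sum\pm a^*\otimes b^*\in C^n\otimes C^n$, with the intersection signs. Put
$T(a^*\otimes b^*)=(-1)^nb^*\otimes a^*$.

Lift the first sheet at each double point in the direction normal to $M'$. This
embeds a neighborhood of $K$ in $\R^{2n+1}$; let $L$ be its Seifert class. As we
enlarge the push-off beyond the height of the lifts, the pushed copy of $K$
crosses $K$ once for each double point. Hence $L=(e\times e)^*L_{M'}\pm[d]$. On
the other hand, a generic regular homotopy from this embedding to the inclusion
of $M$ has finitely many crossings of $n$-simplices. Each of them changes the
Seifert class by $\pm(1-T)(a^*\otimes b^*)$. So $[d]$ lies in the image of
$1-T$, that is,
\[
 d\in(1-T)(C^n\otimes C^n)+\partial^*C^{n-1}\otimes C^n .
\]
A finger move of an $n$-simplex $b$ around an $(n-1)$-simplex $c$ changes $d$ by
$\pm\partial^*c^*\otimes b^*$. We can therefore arrange that $d$ lies in the
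image of $1-T$. Then all algebraic intersection and self-intersection numbers of
the simplices vanish, the latter modulo $2$ when $n$ is odd. Since $n\ge3$ and
$\pi_1(M')=1$, the Whitney trick removes all double points.

We obtain an embedding $M\to\operatorname{int}M'$ which is a homotopy
equivalence. The spines have codimension at least $3$, so $\partial M$,
$\partial M'$ and the region between them are simply connected. By excision this
region is an $h$-cobordism. It has dimension $2n\geq6$, hence is a product.
\end{proof}

\section{Description of the fiber}\label{s:description}

From now on $\Phi=f+zg$, with $f$ and $g$ defined on a small open ball
$X\subset\C^n$. Put $U=X\setminus V_{fg}$ and $q=f/g$. Fix an embedded
resolution $\pi:\tilde X\to X$ of $fg$ which is an isomorphism over $U$ and makes
the ideal $(f,g)$ locally principal. Then $q$ extends to a holomorphic map
$\tilde X\to\PP^1$. Let $E_i$ be the components of $\pi^{-1}(V_{fg})$, and let
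$m_i,l_i$ be the multiplicities of $f,g$ along $E_i$. Choose
$0<\sigma\ll\epsilon\ll\rho\ll\delta\ll1$.

\begin{definition}\label{df:pieces}
\begin{itemize}
\item Let $N=\{x\in B:|f|\le\rho|g|,\ \rho|g|\ge\epsilon/2\}$. Let $P$ and $Q$
be the faces of $N$ on which the first and the second inequality, respectively,
is an equality.
\item In the Milnor fiber $F_f=B\cap f^{-1}(\epsilon)$, let
$F_1=\{\rho|g|\le\epsilon\}$, $F_2=F_f\cap N$ and $C=F_1\cap F_2$.
\item On $Z=\{x\in B:e^{-1/2}\epsilon<|f|<e^{1/2}\epsilon\}$ choose a smooth
local action $\varphi_w$ of the group $\C$ which preserves $S$ and satisfies
\[
 f\circ\varphi_w=e^wf,\qquad
 q\circ\varphi_w=q\ \text{ where }\ \rho/2\le|q|\le2\rho .
\]
Such actions exist, as we show after lemma \ref{lm:types}. The map
$m_f=\varphi_{2\pi i}|_{F_f}$ is a monodromy of $f$ preserving $F_1$ and $F_2$.
\item Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on
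$[0.9\epsilon,1.1\epsilon]$, and supported in
$(e^{-1/2}\epsilon,e^{1/2}\epsilon)$.
\end{itemize}
\end{definition}

\begin{definition}
Let $F_{f,g}=N\cup_\tau(F_1\times D_\sigma)$, with attaching map
\[
 \tau:C\times D_\sigma\to P,\qquad
 \tau(x,z)=\varphi_{-\log(1+zg(x)/\epsilon)}(x).
\]
Define $m_{f,g}:F_{f,g}\to F_{f,g}$ by
\[
 (x,z)\mapsto(m_f(x),z)\ \text{ on }F_1\times D_\sigma,\qquad
 x\mapsto\varphi_{2\pi i\beta(|f(x)|)}(x)\ \text{ on }N,
\]
where the second formula means the identity outside $Z$.
\end{definition}

The map $\tau$ is a tubular neighborhood of $C$ in $P$ with normal coordinate
$z=(\epsilon-f)/g$. The two formulas for $m_{f,g}$ agree along it because
$g\circ m_f=g$ on $C$.

\begin{thm}\label{th:main}
For all $n\geq2$ and all $f,g$, the Milnor fibration of $\Phi=f+zg$ is smoothly
isomorphic to the mapping torus of $m_{f,g}$. In particular, $F_\Phi$ is
diffeomorphic to $F_{f,g}$, with geometric monodromy $m_{f,g}$.
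\end{thm}

In the resolution, $N$ is a neighborhood of the divisor
$q^{-1}(0)=\bigcup_{m_i>l_i}E_i$, with a much thinner neighborhood of the total
transform of $g$ removed. Framing $C$ by $\epsilon-f$ instead of
$(\epsilon-f)/g$ would give the union of $N$ with a tubular neighborhood of
$F_f$. For coprime plane curves this corresponds to the set $T_{f,g}$ of
\cite{S1}. The two framings differ by $\arg g$, which extends over $F_1$ away
from the zeros of $g$. This accounts for the twists along disks in \cite{S1}.

\begin{definition}
Two pairs $(f,g)$ and $(f',g')$ have the same \emph{topological type} if there
is a germ of homeomorphism $h$ of $(\C^n,0)$ such that $h(V_f)=V_{f'}$,
$h(V_g)=V_{g'}$, and $f'\circ h$, $g'\circ h$ are homotopic to $f$, $g$ as maps
from the complements of $V_f$, $V_g$ to $\C^*$.
\end{definition}

In other words, $h$ respects the multiplicities of the components and the
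orientations of their meridians. No comparison between $|f/g|$ and $|f'/g'|$ is
required.

\begin{thm}\label{th:inv}
Let $(f,g)$ and $(f',g')$ have the same topological type, and put
$\Phi'=f'+zg'$.
\begin{enumerate}[(i)]
\item There is an isomorphism of graded groups
$H^*(F_{\Phi'};\Z)\to H^*(F_\Phi;\Z)$ commuting with the monodromies.
\item It can be chosen to carry $L_{\Phi'}$ to $\pm L_\Phi$.
\item If $n\ge3$ and the singular loci of $\Phi$ and $\Phi'$ have dimension at
most one, then the compact manifolds $F_\Phi$ and $F_{\Phi'}$ are diffeomorphic.
\item If $n=2$, the Milnor fibrations of $\Phi$ and $\Phi'$ are smoothly
isomorphic.
\end{enumerate}
\end{thm}

The singular locus of $\Phi$ has dimension at most one if $(f,g)$ defines an
isolated complete intersection singularity, which for $n=2$ is the hypothesis of
\cite{S1}. The same holds if $f$ has an isolated singularity and $g$ is
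arbitrary. We do not know whether (iii) remains true for larger singular loci.
For $n\ge3$ we prove invariance of the monodromy only on cohomology.

\begin{cor}\label{co:main}
\begin{enumerate}[(i)]
\item For all $n$, $f$ and $g$,
\[
 \zeta_\Phi(t)=\zeta_f(t)\prod_{m_i>l_i}
 (1-t^{m_i})^{\chi(E_i^\circ\cap\pi^{-1}(0))}.
\]
\item If $n=2$ and $f,g$ are coprime, then
\[
 H_1(F_\Phi;\Z)\cong H^1(F_1;\Z),\qquad H_2(F_\Phi;\Z)\cong\tilde H^0(F_1;\Z),
\]
and the monodromy of $\Phi$ corresponds to $(m_f^*)^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The set $N\cup F_f$ is an invariant deformation retract of $F_{f,g}$, and
$N\cap F_f=F_2$. Let $Y\subset X\times\C$ be the closure of the graph of $q$. By
the proof of proposition \ref{pr:homotopy}, $N$ is homotopy equivalent to the
complement of $\{g=0\}$ in $Y\cap(B\times D_\rho)$. The Milnor--L\^e fibration
of $g$ on $Y$ gives $\chi(N)=0$. Since $m_{f,g}|_N$ is isotopic to the identity,
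its zeta function is $1$. Finally, $F_2$ is the Milnor fiber of $f$ on $(Y,0)$,
to which \eqref{eq:acampo} applies.

(ii) Let $W=\{|x|<\delta,\ |f|<\epsilon\}$, a contractible $4$-manifold. By
proposition \ref{pr:homotopy}, the infinite cyclic cover of the Milnor fibration
is homotopy equivalent to the complement in $W\times\R$ of
\[
 \Sigma=\{(x,\theta):\re(e^{-i\theta}f(x))\le0,\ |f(x)|\ge\rho|g(x)|\}.
\]
Since $V_f\cap V_g=\{0\}$, the set $\{0<|f|\le\epsilon,\ |f|\ge\rho|g|\}$ misses
$S$. By lemma \ref{lm:types}, $f$ fibers it over the punctured disk with fiber
$F_1$. So $\Sigma$ is a bundle over $\R$ whose fiber is the open cone over
$F_1\times[0,1]$. Duality gives
$\tilde H_k(F_\Phi)\cong H_c^{4-k}(\Sigma)\cong\tilde H^{2-k}(F_1)$, compatibly
with the deck transformations.
\end{proof}

\begin{example}
Let $f=x^a+y^b$ and $g=xy$, with $a,b\geq3$. Then $F_1$ consists of $a$ disks
around the points of $F_f$ on the $x$-axis and $b$ disks around those on the
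$y$-axis. Thus $F_\Phi$ is $N$ with $a+b$ two-handles attached, permuted in two
cycles. We get $H_1(F_\Phi)=0$ and
$H_2(F_\Phi)=(\Z^a\oplus\Z^b)/\Z(1,\ldots,1)$, with the permutation action.
\end{example}

\section{Proof of theorem \ref{th:main}}\label{s:main}

We find the mapping torus inside the Milnor fibration and show that the rest is
a collar. Let $\mu$ be the largest of the numbers $m_i,l_i$, and put $K=10\mu$.
For $x\in B$, let $T_x$ be $\C^n$ if $|x|<\delta$ and the tangent space of $S$
if $x\in S$. If $(m,l)$ is one of the pairs $(m_i,l_i)$, we say that $x$
\emph{has type} $(m,l)$ if there is an $\R$-linear map $v:\C\to T_x$ with
\[
 df(v(c))=f(x)\,(mc+\alpha_1(c)),\qquad dg(v(c))=g(x)\,(lc+\alpha_2(c)),
\]
where $\alpha_1,\alpha_2$ are $\R$-linear of norm at most $1/K$. A point can
have several types.

\begin{lemma}\label{lm:types}
There is a $\rho_0>0$, depending on $\delta$, with the following properties for
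$x\in B$.
\begin{enumerate}[(a)]
\item If $|f(x)|\le\rho_0$, then $x$ has a type with $m\geq1$. If
$|g(x)|\le\rho_0$, then $x$ has a type with $l\geq1$.
\item If $g(x)\ne0$ and $|q(x)|\le\rho_0$, then $x$ has a type with $m>l$.
\item For each $r>0$ there is an $r'>0$ such that $(df,dg):T_x\to\C^2$ is onto
whenever $r\le|q(x)|\le\rho_0$ and $0<|g(x)|\le r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta$ is small, $\delta^2$ is a regular value of $|\pi|^2$ on every
intersection of the $E_i$. Near $p\in E_i\cap\pi^{-1}(B)$ take coordinates
centered at $p$ in which the divisor is $u_1\cdots u_k=0$ and $E_i=\{u_1=0\}$.
The logarithmic derivatives of $f\circ\pi$ and $g\circ\pi$ along
$cu_1\partial_{u_1}$ are $m_ic+O(|cu_1|)$ and $l_ic+O(|cu_1|)$. If
$\pi(p)\in S$, we make this vector annihilate $|\pi|^2$ by a correction of size
$O(|cu_1|)$ in the directions $u_{k+1},\ldots,u_n$. This preserves the
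estimates. Applying $d\pi$, we see that all points in the image of some
neighborhood of $E_i$ in $\pi^{-1}(B)$ have type $(m_i,l_i)$. Compactness now
gives (a) and (b).

If $q$ is a unit at a point of $E_j$, then $m_j=l_j$. So the compact set
$\{r\le|q|\le\rho_0,\ g\circ\pi=0\}\subset\pi^{-1}(B)$ is covered by such
components. For small $r'$, a point as in (c) therefore has a type $(m',m')$
with $m'\geq1$, as well as a type $(m,l)$ with $m>l$. The integer matrix formed
by these two types has an inverse of norm at most $2\mu$. The errors have norm
at most $2/K<1/(2\mu)$, which proves (c).
\end{proof}

We take $\rho\ll\rho_0$. By the lemma, $N$ is a manifold with corners, and $f$
is a submersion on $Z$ and on $Z\cap S$. So is $(f,q)$ where
$\rho/3\le|q|\le3\rho$. Using a partition of unity, lift the radial field of
$\C^*$ through $f$ to $Z$, and the angular field to
$T_f=\{x\in B:|f|=\epsilon\}$. Choose both lifts tangent to $S$ and annihilating
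$q$ where $\rho/2\le|q|\le2\rho$. Transport the second field by the flow of the
first. The two fields then commute, and they generate an action $\varphi$ as in
definition \ref{df:pieces}.

We represent the Milnor fibration of $\Phi$ by
\[
 T_\Phi=\{(x,z)\in B\times D_{4\rho}:|\Phi|=\epsilon\}\to\partial D_\epsilon .
\]

\begin{lemma}\label{lm:vector}
Let $(x,z)\in T_\Phi$, and assume that $|f|\ge\rho|g|$ or
$\rho|g|\le\epsilon/2$ at $x$. Then $df+z\,dg:T_x\to\C$ is onto. If $z\ne0$,
there is a vector in $T_x\times\C$, tangent to the fiber of $\Phi$, along which
$|z|$ strictly decreases, $|q|$ strictly decreases if $x\in P$, and $|g|$
strictly increases if $x\in Q$.
\end{lemma}

\begin{proof}
Put $t=\Phi(x,z)$ and $u=f(x)/t$, so that $zg=t(1-u)$. A vector $(v,\dot z)$ is
tangent to the fiber if $(df+z\,dg)(v)=-\dot zg$. If $x\notin N$, the second
assertion therefore follows from the first.

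\emph{Case 1: $|u|\le1/K$.} Then $\rho|g|\ge|zg|/4>\epsilon/K\ge|f|$. Hence
$x\notin P$ and $\rho|g|\le\epsilon/2$. Take a type with $l\geq1$. Since
$|f/zg|\le1/(K-1)$,
\[
 (df+z\,dg)(v(c))=zg\,(lc+\alpha(c)),\qquad
 \|\alpha\|\le\frac1K+\frac{\mu+1}{K-1}<1 .
\]
This map is onto. Along the tangent vector over $v(1)$, $|z|$ decreases and
$|g|$ increases.

\emph{Case 2: $|u|\ge K$.} Then $\rho|g|\ge|zg|/4>\epsilon/2$, so $x\notin Q$.
Also $|f|\le2|zg|\le8\rho|g|$, so there is a type with $m>l$. Since
$-f/zg=1+1/(u-1)$,
\[
 (df+z\,dg)(v(c))=-zg\,((m-l)c+\alpha(c)),\qquad
 \|\alpha\|\le\frac2K+\frac{\mu+1}{K-1}<1 .
\]
This map is onto. Along the tangent vector over $v(-1)$, both $|z|$ and $|q|$
decrease.

\emph{Case 3: $1/K\le|u|\le K$.} The hypothesis gives $|f|\ge\rho|g|/K$, and
hence $|g|\le K^2\epsilon/\rho$. If $|f|\le\rho_0|g|$, then $(df,dg)$ is onto by
lemma \ref{lm:types}(c). The vector with $df(v)=0$, $dg(v)=g$ and $\dot z=-z$
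then has all the required properties. If $|f|>\rho_0|g|$, then $x\notin N$ and
$|zg/f|\le4\rho/\rho_0$. A type with $m\geq1$ gives
$(df+z\,dg)(v(c))=f\,(mc+\alpha(c))$ with $\|\alpha\|<1$, which is onto.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
If $x\in N$ and $|t|=\epsilon$, then $z=(t-f(x))/g(x)$ satisfies
$|z|\le3\rho$. So $(x,\Phi)$ identifies $T'=\{(x,z)\in T_\Phi:x\in N\}$ with
$N\times\partial D_\epsilon$. Along $T_\Phi$, the map $\Phi$ is a submersion on
every face of the polydisk: use lemma \ref{lm:vector} where $g=0$ or
$|z|=4\rho$, and $\partial\Phi/\partial z=g$ elsewhere.

Next consider $T''=T_\Phi\cap\{|z|\le\sigma\}$. For $x\in T_f$ and
$|z|\le\sigma$, the implicit function theorem gives a unique small solution
$w=w(x,z)$ of
\[
 e^wf(x)+zg(\varphi_w(x))=f(x).
\]
For small $\sigma$, the map $(x,z)\mapsto(\varphi_w(x),z)$ is a diffeomorphism
$T_f\times D_\sigma\to T''$ over $\partial D_\epsilon$. It takes
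$(T_f\cap N)\times D_\sigma$ onto $T'\cap T''$. For $x$ near $P$ we have
$w=-\log(1+z/q(x))$. Hence the fiber of $T'\cup T''$ over $\epsilon$ is
$F_{f,g}$.

Lift the rotation of the circle to $T'=N\times\partial D_\epsilon$ by
\[
 (x,t)\mapsto(\varphi_{i\theta\beta(|f(x)|)}(x),e^{i\theta}t).
\]
On the closure of $T''\setminus T'$ lift it by
$(x,z)\mapsto(\varphi_{i\theta}(x),z)$, in the coordinates
$T_f\times D_\sigma$. Near the common face, $\beta=1$ and $w(x,z)$ is invariant
under $\varphi_{i\theta}$, so the two formulas agree there. They define a smooth
flow whose return map is $m_{f,g}$. Thus $T'\cup T''$ is the mapping torus of
$m_{f,g}$.

Lemma \ref{lm:vector} applies at every point of the closure of
$T_\Phi\setminus(T'\cup T'')$. Its conditions are open and convex among vectors
tangent to the fibers and to $S\times\C$. A partition of unity gives a vector
field satisfying them on this compact set. The field decreases $|z|$ and enters
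$T'\cup T''$ transversally to each face of its frontier. So every trajectory
runs from the face $|z|=4\rho$ to that frontier and meets it once. Round the
corners transversally to the field. Then $T_\Phi$ is obtained from $T'\cup T''$
by adding a collar in each fiber, and the two bundles are isomorphic.
\end{proof}

We also need a version in terms of open sets. Put
$N_\rho=\{x\in X:|f|<\rho|g|\}$, and define subsets of
$X\times\partial D_\epsilon$ by
\begin{gather*}
 \Pi=\{(x,t):\re(f(x)/t)>0\},\\
 \cO^\rho=\Pi\cup(N_\rho\times\partial D_\epsilon),\qquad
 \cO=\Pi\cup((X\setminus V_g)\times\partial D_\epsilon).
\end{gather*}
A subscript $W$ denotes the part lying over $W\subset X$. There is a map
$\omega:T_\Phi\to\cO_B$ over the circle, given by $\omega(x,z)=(x,\Phi(x,z))$.

\begin{prop}\label{pr:homotopy}
Let $W$ be $\{|x|<\delta\}$ or $\{|x|<\delta,\ |f|<\epsilon\}$. There is a
homotopy equivalence $T_\Phi\to\cO^\rho_W$ whose composition with the inclusion
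into $\cO_B$ is homotopic to $\omega$.
\end{prop}

\begin{proof}
Put $N^+=\{x\in B:g\neq0,\ |q|\le\rho\}$ and consider the rows
\[
\begin{array}{ccccc}
 N\times\partial D_\epsilon&\leftarrow&T_f\cap N&\to&T_f,\\
 N^+\times\partial D_\epsilon&\leftarrow&N^+\setminus V_f&\to&B\setminus V_f,\\
 (W\cap N_\rho)\times\partial D_\epsilon&\leftarrow&
 (W\cap N_\rho)\setminus V_f&\to&W\setminus V_f,
\end{array}
\]
where the left arrows are $x\mapsto(x,\epsilon f/|f|)$. By the preceding proof,
$T_\Phi$ deformation retracts onto the pushout of the first row. Since $\Pi$ is
an interval bundle over $X\setminus V_f$, the homotopy pushout of the third row
is $\cO^\rho_W$. Both rows are contained in the second, whose homotopy pushout
maps to $\cO_B$ compatibly with $\omega$. It suffices to show that these
inclusions are termwise homotopy equivalences.

For the right column this is Milnor's theorem. For the others, lemma
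\ref{lm:types} gives three vector fields tangent to $S$.
\begin{itemize}
\item By (a) and (c), on $N^+\cap\{\rho|g|\le\epsilon/2\}$ there is a field
which increases $\log|g|$ at unit speed and is tangent to $\{|q|=\rho\}$. It
retracts $N^+$ onto $N$.
\item By (b), on $N^+\cap\{|f|\ge\epsilon\}$ there is a field decreasing both
$|f|$ and $|q|$. It retracts $N^+$ and $N^+\setminus V_f$ onto their parts in
$\{|f|\le\epsilon\}$.
\item By (a) and (c), the radial field lifts through $f$ to
$N^+\cap\{0<|f|\le\epsilon\}$, tangentially to $\{|q|=\rho\}$. It identifies
this set with $(T_f\cap N)\times(0,\epsilon]$.
\end{itemize}
Since a manifold with corners is homotopy equivalent to its interior, this
completes the proof.
\end{proof}

\section{Proof of theorem \ref{th:inv}}\label{s:inv}

Up to homotopy, $\cO$ depends only on the topological type of $(f,g)$. The set
$\cO^\rho$ involves the inequality $|f|<\rho|g|$, which a homeomorphism need not
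respect. We encode the difference between the two sets in a complex of sheaves,
a variant of Sabbah's specialization complex \cite{Sa}. We then show that this
complex is a topological invariant. The use of support conditions for this
purpose is modeled on intersection homology \cite{GM}. For constructible
complexes and Verdier duality $\mathbb D$ we refer to \cite{KS}.

Let $\gamma:X\setminus V_g\to X\times\PP^1$ be the graph embedding of $q$, and
let $p:X\times\PP^1\to X$ be the projection. For a complex $G$ on
$X\setminus V_g$, restrict $R\gamma_*G$ to $X\times(\PP^1\setminus0)$, extend it
by zero and apply $Rp_*$. Call the result $\kappa G$. There is a distinguished
triangle
\begin{equation}\label{eq:triangle}
 \kappa G\to Rp_*R\gamma_*G\to(R\gamma_*G)|_{X\times0}.
\end{equation}
For compact $Y\subset X$, properness of $p$ and excision of $V_f$ give
\begin{equation}\label{eq:kappa}
 H^k(Y;\kappa G)=\varinjlim H^k(W\cap U,\ W\cap U\cap N_\rho;\,G),
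\end{equation}
where $W$ runs over the neighborhoods of $Y$ and $\rho\to0$. Thus $\kappa G$
depends only on $G|_U$. It agrees with $G$ on $U$ and vanishes on
$V_f\setminus V_g$.

Let $A=\Z[s_1^{\pm1},s_2^{\pm1}]$, and identify $\Lambda$ with $A/(s_2-1)$. Let
$\cL$ be the rank one local system of $A$-modules on $U$ with monodromy
$s_1^ms_2^l$ along loops on which $f,g$ have winding numbers $m,l$. With
$j:U\to X$ the inclusion, write \eqref{eq:triangle} for the direct image of
$\cL$ as
\[
 \cC\to Rj_*\cL\to\cB .
\]
The complex $\cB$ is supported on $V_f$. Finally, put
\[
 a=\prod_{m_i>l_i}(s_1^{m_i}s_2^{l_i}-1),\qquad
 b=\prod_{m_i\le l_i}(s_1^{m_i}s_2^{l_i}-1).
\]

\begin{lemma}\label{lm:support}
The complexes $\cC$ and $\cA=(\mathbb D\cB)[1-2n]$ are constructible, and their
cohomology sheaves satisfy
\begin{equation}\label{eq:support}
 \dim_\C\operatorname{supp}\cH^k\le n-k .
\end{equation}
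A power of $a$ annihilates $\cH^*(\cA)$, and a power of $b$ annihilates
$\cH^*(\cC)|_{V_f}$.
\end{lemma}

\begin{proof}
Let $\tilde\jmath:U\to\tilde X$ be the inclusion. Then $\cB$ and $\cC$ are the
direct images under $\pi$ of the parts of $R\tilde\jmath_*\cL$ on $\{q=0\}$ and
on $\{q\ne0\}$, extended by zero. Hence they are constructible. At a point of
$E_i$, the stalk of $R\tilde\jmath_*\cL$ is the cohomology of a torus containing
a loop with monodromy $s_1^{m_i}s_2^{l_i}$. It is therefore annihilated by
$s_1^{m_i}s_2^{l_i}-1$. Every point of $\{q=0\}$ lies on a component with
$m_i>l_i$, and every other point over $V_f$ lies on one with $m_i\le l_i$. So
powers of $a$ and $b$ annihilate $\cH^*(\cB)$ and $\cH^*(\cC)|_{V_f}$,
respectively. Since $\cB$ is bounded, a higher power of $a$ is zero as an
endomorphism of $\cB$, and hence of $\cA$.

Let $i_0$ and $j_0$ be the inclusions of $X\times0$ and of its complement in
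$X\times\PP^1$. Let $G$ be the extension by zero of $\cL^\vee$ from
$\gamma(U)$. Then $\mathbb D\cB=i_0^!G[2n]$. Since $i_0^*G=0$, we get
$\cA=i_0^*Rj_{0*}j_0^*G$. The sheaf $G$ satisfies \eqref{eq:support}. This
condition is preserved by restriction and, by Artin vanishing
\cite[\S10.3]{KS}, by direct image from the complement of a hypersurface. So it
holds for $\cA$.

For $\cC$ we use the Morse theory of Runge pairs, as in \cite{AN}. Let
$W\Subset X$ be a product of disks and annuli in local coordinates. Put
$M=W\cap U$ and $M'=M\cap\{|q|<\rho\}$. Being subanalytic, $M'$ has a compact
deformation retract $M''$. The Stein manifold $M$ has a strictly
plurisubharmonic exhaustion $\psi>0$. For $c>\max_{M''}\psi$ and large $d$, the
function $\psi+c|q/\rho|^{2d}$ is less than $c$ on $M''$ and greater than $c$
outside $M'$. Perturbing it to a Morse function, we find a sublevel set $M_c$
with $M''\subset M_c\subset M'$, from which $M$ is obtained by attaching cells
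of dimension at most $n$. The isomorphism $H^k(M,M';\cL)\to H^k(M,M'';\cL)$
factors through $H^k(M,M_c;\cL)$, so these groups vanish for $k>n$.

Now let $x$ lie in an $r$-dimensional stratum of a stratification adapted to
$\cC$. Take coordinates $y$ at $x$ in which the stratum is
$y_{r+1}=\cdots=y_n=0$. Let $Y$ be a small torus
$|y_1|=\cdots=|y_r|=\mathrm{const}$ in the stratum. By \eqref{eq:kappa} and the
last paragraph, $H^k(Y;\cC)=0$ for $k>n$. But $\cC$ is constant on a polydisk in
the stratum, so $H^*(Y;\cC)=H^*(Y)\otimes H^*(\cC_x)$. Hence $H^k(\cC_x)=0$ for
$k>n-r$.
\end{proof}

We now use $h$ to transport the objects attached to $(f',g')$ to $X$, and mark
them with primes. The sets $V_f$, $V_g$ and $U$ are common to both pairs, and
$\cL'\cong\cL$. The complex $\cC'$ is constructible for a different complex
structure, so we use only the topological dimension of its supports.

\begin{lemma}\label{lm:rigid}
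Every isomorphism $\cL'\to\cL$ extends uniquely to an isomorphism
$\cC'\to\cC$ in the derived category of sheaves of $A$-modules on $X$.
\end{lemma}

\begin{proof}
We claim that $\Hom(\cC',\cB[k])=0$ for $k\le0$. Since
$\cB=(\mathbb D\cA)[1-2n]$, Verdier duality gives
\[
 R\Hom(\cC',\cB)=R\Hom_A(J,A)[1-2n],\qquad
 J=R\Gamma_c(X,\cC'\otimes^L_A\cA).
\]
By lemma \ref{lm:support}, the Tor sheaves of $\cH^i(\cC')$ and $\cH^k(\cA)$ are
supported in a closed set of cohomological dimension at most
$2n-2\max(i,k)\le2n-i-k$. Therefore $H^r(J)=0$ for $r>2n$.

As $\cA$ is supported on $V_f$, each $H^r(J)$ is annihilated by $a^d$ and by
$b'^d$ for some $d$. The irreducible factors of $s_1^ms_2^l-1$ are cyclotomic
polynomials in the primitive monomial with exponent proportional to $(m,l)$. We
have $m>l$ for the factors of $a$, and $m\le l$ for those of $b'$. So $a$ and
$b'$ are coprime in the factorial ring $A$, and $b'$ is not a zero divisor
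modulo $a^d$. It follows that
\[
 \Hom_A(H^r(J),A)=0,\qquad
 \operatorname{Ext}^1_A(H^r(J),A)=\Hom_A(H^r(J),A/a^d)=0 .
\]
Thus $R\Hom_A(J,A)$ lies in degrees at least $2-2n$, which proves the claim.

By the claim and adjunction,
$\Hom(\cC',\cC)=\Hom(\cC',Rj_*\cL)=\Hom(\cL',\cL)$. The same argument applies
with the two pairs exchanged, or taken to be equal. So an isomorphism and its
inverse extend uniquely, and the extensions are inverse to each other.
\end{proof}

\begin{proof}[Proof of (i)]
Let $\cE$ be the derived direct image of $\Lambda$ under $\cO\to X$. Let
$\cK\to\cE$ be the version with supports in $\cO\setminus\Pi$. For open $W$,
\[
 H^*(W;\cE)=H^*(\cO_W;\Lambda),\qquad H^*(W;\cK)=H^*(\cO_W,\Pi_W;\Lambda).
\]
By excision, $\cK$ is the derived direct image of its restriction to
$X\setminus V_g$. So \eqref{eq:triangle} gives a morphism
$\alpha:\kappa\cK\to\cK\to\cE$. By \eqref{eq:kappa} and excision, its stalk at
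$0$ is the limit of the maps
$H^*(\cO_W,\cO^\rho_W;\Lambda)\to H^*(\cO_W;\Lambda)$. This limit is attained
for a small ball $W$ and small $\rho$, by \S\ref{ss:general} applied to the
closure of the graph of $q$. Proposition \ref{pr:homotopy} and \eqref{eq:wang}
now give
\begin{equation}\label{eq:cone}
 \cH^{k+1}(\operatorname{cone}\alpha)_0\cong H^{k+1}(T_\Phi;\Lambda)
 \cong H^k(F_\Phi)
\end{equation}
as $\Lambda$-modules, and the natural map from $\cH^{k+1}(\cE)_0$ is $\omega^*$.
It remains to compare $\alpha$ with $\alpha'$.

Write $f'=fe^u$ with $u$ continuous on $X\setminus V_f$. The functions
$fe^{\lambda u}$, $\lambda\in I=[0,1]$, define open sets
$\Pi^I\subset\cO^I\subset X\times\partial D_\epsilon\times I$. The two open sets
whose union is $\cO^I$, and their intersection, are products with $I$ over $X$.
So the inclusions of the two ends into $(\cO^I,\Pi^I)$ are homotopy equivalences
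over every open subset of $X$. This gives an isomorphism from $\cK'\to\cE'$ to
$\cK\to\cE$.

Over $U$, the set $\cO\setminus\Pi$ is a bundle of closed half circles. Hence
$\cK|_U\cong(\cL\otimes_A\Lambda)[-1]$ and
$\kappa\cK\cong(\cC\otimes^L_A\Lambda)[-1]$. The isomorphism
$\cK'|_U\to\cK|_U$ lifts to an isomorphism $\cL'\to\cL$, because $U$ is
connected and units of $\Lambda$ lift to units of $A$. By lemma \ref{lm:rigid}
it therefore extends to an isomorphism $\kappa\cK'\to\kappa\cK$.

We obtain two morphisms $\kappa\cK'\to\cK$, one through $\kappa\cK$ and one
through $\cK'$, which agree on $U$. They are equal by adjunction, since $\cK$ is
a direct image from $X\setminus V_g$, and on that set $\kappa\cK'$ is an
extension by zero from $U$. So $\alpha'$ and $\alpha$ are isomorphic, and hence
so are their cones. Now \eqref{eq:cone} gives (i). By construction, $\omega'^*$
and $\omega^*$ intertwine $\cE'_0\cong\cE_0$ with the resulting isomorphism.
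\end{proof}

To prove (ii) we show that the Seifert class comes from $\cO$. By the conic
structure, $\cO_S\subset\cO_B$ is a homotopy equivalence, and the same holds for
the fibers over $\pm\epsilon$. The fibers of $\cO_S$ over these two points are
\[
 O_\pm=\{x\in S:g\ne0\text{ or }\pm\re f>0\},\qquad O_+\cap O_-=S\setminus V_g .
\]
The diagonal embeds $S\setminus V_g$ as a closed submanifold of $O_+\times O_-$,
and so of $\cO_S\times\cO_S$. The class $[g]\in H^1(S\setminus V_g)$ of $\arg g$
has Gysin images
\[
 \xi\in H^{2n}(O_+\times O_-),\qquad
 \Xi\in H^{2n+2}(\cO_S\times\cO_S;\Lambda\boxtimes\Lambda).
\]
Here $\Lambda$ is trivialized over the upper half circle. The two open sets
covering $\cO_B$ have homotopy dimension at most $n$ and $n+1$, and their
intersection at most $n$. So $\cO_S$ has homotopy dimension at most $n+1$, and
$\Xi\in H^{n+1}(\cO_B;\Lambda)^{\otimes2}$ by the K\"unneth formula.

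\begin{lemma}\label{lm:seifert}
Under \eqref{eq:wang} we have $(\omega^*\otimes\omega^*)\Xi=\pm L_\Phi$.
\end{lemma}

\begin{proof}
The map $\omega$ commutes with the Gysin maps of the fibers over the circle. So
we must show that projection to $x$ pulls $\xi$ back to the linking class of the
sets $\{\re\Phi>0\}$ and $\{\re\Phi<0\}$, which retract onto opposite pages. By
\S\ref{ss:general} we may use any small polydisk, and we take $\delta\ll\rho$.

Let $M=S\times\operatorname{int}D_\rho$, an open subset of the boundary of the
polydisk, and let $M_\pm=M\cap\{\pm\re\Phi>0\}$. In the polydisk,
$\{\pm\re\Phi>0\}$ projects with convex fibers onto
$\{x\in B:\pm\re f+\rho|g|>0\}$. This set retracts onto its intersection with
$S$, because $\delta\ll\rho$. So $M_\pm\subset\{\pm\re\Phi>0\}$ is a homotopy
equivalence.

Let $\Delta\subset M\times M$ be the diagonal. Since $H^{2n}(M\times M)=0$, the
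linking class on $(M\times M)\setminus\Delta$ is, up to sign, the unique class
whose coboundary is the Thom class of $\Delta$. Write points of $M\times M$ as
$((x,z),(x',z'))$. The Gysin image of the class of $\arg(z-z')$ from the
submanifold $\{x=x'\}$ has this property. On the part of this submanifold in
$M_+\times M_-$ we have
\[
 \re\big((z-z')g(x)\big)=\re\Phi(x,z)-\re\Phi(x,z')>0,
\]
so there the class of $\arg(z-z')$ is $-[g]$. The projection
$M_+\times M_-\to O_+\times O_-$ is a submersion, hence commutes with these
Gysin maps. The lemma follows.
\end{proof}

\begin{proof}[Proof of (ii)]
By lemma \ref{lm:seifert} and the end of the proof of (i), it suffices to show
that $\cE'_0\cong\cE_0$ carries $\Xi'$ to $\pm\Xi$.

Any continuous map $\psi:S\setminus V_f\to\C^*$, used in place of $f$, defines
an open set $\cO^\psi\subset S\times\partial D_\epsilon$ and a class
$\Xi^\psi$. A homotopy of such maps defines a set $\cO^I$ as before. The fiber
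product $\cO^I\times_I\cO^I$ is covered by four open sets whose intersections
are all products with $I$, so it is homotopy equivalent to either end. It
contains the closed submanifold $(S\setminus V_g)\times I$, and the Gysin image
of $[g]$ restricts to $\Xi^\psi$ at each end. Thus homotopies preserve these
classes.

Let $S'$ bound a Milnor ball for $(f',g')$ which contains $h(B)$. Let
$k:S\to S'$ be $h$ followed by a conic retraction which preserves $V_{f'}$,
$V_{g'}$ and their complements. Then $k$ has degree $\pm1$, the map
$\psi=f'\circ k$ is homotopic to $f$, and $k^*[g']=[g]$. The isomorphism
$\cE'_0\cong\cE_0$ is induced by this homotopy together with the proper map
$k\times\mathrm{id}:\cO^\psi\to\cO'_{S'}$, which we also call $k$. In
particular, $(k\times k)^*$ is an isomorphism. By the projection formula its
inverse is the push-forward $(k\times k)_!$. This sends $\Xi^\psi$ to the Gysin
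image of $k_!k^*[g']=\pm[g']$, which is $\pm\Xi'$.
\end{proof}

\begin{proof}[Proof of (iii)]
Both fibers are $(n-2)$-connected, hence simply connected, and have homotopy
dimension at most $n$. So each is homotopy equivalent to a wedge of
$(n-1)$-spheres with $n$-cells attached. The isomorphism in (ii) is induced by a
map of the reduced cellular chain complexes, since these are free. The chain map
is realized on the wedges of spheres, and it extends over the $n$-cells by the
Hurewicz theorem. By Whitehead's theorem the resulting map is a homotopy
equivalence. It preserves the Seifert classes up to sign, so proposition
\ref{pr:thick} applies.
\end{proof}

\begin{proof}[Proof of (iv)]
The plane curves $V_{fg}$ and $V_{f'g'}$ are equisingular, by a bijection of
branches which respects both sets of multiplicities. Varying the Puiseux
coefficients and the unit factors, we can join the two pairs by a family
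$(f_\lambda,g_\lambda)$, $\lambda\in[0,1]$, with a simultaneous embedded
resolution \cite{Wa}. In this family all spheres of radius at most some
$\delta_0$ are transverse to all branches. Further blow-ups of double points,
prescribed by the multiplicities, make $f_\lambda/g_\lambda$ a holomorphic map
to $\PP^1$.

The proof of lemma \ref{lm:types} uses only this transversality and compactness.
For any $\delta_1\in(0,\delta_0)$, its constants, and then $\rho$ and
$\epsilon$, can therefore be chosen uniformly for
$(\lambda,\delta)\in[0,1]\times[\delta_1,\delta_0]$. As at the start of the
proof of theorem \ref{th:main}, each $\Phi_\lambda$ is then a submersion on
every face of $B_\delta\times D_{4\rho}$ along $T_{\Phi_\lambda}$. By
Ehresmann's theorem all these bundles are isomorphic. For $\delta=\delta_1$
small and $\lambda=0,1$, they are the Milnor fibrations of $\Phi$ and $\Phi'$.
\end{proof}

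\end{document}
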